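# Existence of extended observables in Hamiltonian theories with second class constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extended observables are functions on the unconstrained phase space which solve a set of second class constraints and whose Poisson brackets reproduce the Dirac bracket. Lyakhovich and Marnelius gave an exponential formula for them, subject to a nonlinear equation whose solvability they left open. We show that, for $2m$ constraints and $d$ physical degrees of freedom, this equation has local formal solutions in every theory if and only if $m=1$ or $d\le1$. In all other cases generic constraints admit none. Every solution is generated by commuting vector fields. We then drop the exponential form and give a necessary and sufficient condition for extended observables to exist around the whole constraint surface. It holds in every theory with at most four constraints, and whenever the surface has the homotopy type of a complex of dimension at most $m$. We also exhibit six rotation covariant quadratic constraints which have extended observables but no covariant ones.

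## 1 Introduction.

This paper concerns the existence of the extended observables of Lyakhovich and Marnelius [1]. In [1] they are written as exponentials of vector fields that differentiate the Dirac bracket [2]. The vector fields contain functions $f_\alpha$ which must solve a nonlinear equation. That equation was solved when the constraints have a closed Poisson algebra, and in some examples. The authors asked whether it can be solved in every theory, conjectured that the vector fields should commute, and called for a classification of the theories that possess extended observables.

The results known to us are local or need special constraints. Near a point one may replace the constraints by canonical coordinates [3,4], which produces extended observables there but changes the constraint basis. Bratchikov [5] realized the Dirac algebra modulo powers of the constraints, and reached all orders when the constraint matrix depends only on the constraints. The global geometry of such closed algebras was studied by Bojowald and Strobl [6]. One may also try to split the constraints into gauge generators and gauge conditions [7], but we shall see that this can be globally impossible.

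Section 2 expresses the problem in terms of one closed two-form. In section 3 we answer the question about the exponential formula for all $m$ and $d$, and show that the vector fields can always be chosen to commute. Section 4 treats extended observables of arbitrary form around the whole constraint surface. Examples follow in section 5. In section 6 we confirm an expectation of [1] about gauge theories. Section 7 collects the results and states what remains open. Two longer proofs are placed in the appendices.

## 2 Poisson structures and retractions onto the constraint surface.

Let $(\mathcal M,\omega)$ be a smooth symplectic manifold of dimension $2n$. We write $H_f=\{f,\cdot\}$ and fix signs by $\iota_{H_f}\omega=df$. The constraints $\theta^\alpha$, $\alpha=1,\dots,2m$, define a surface $\Gamma$ of dimension $2d$, where $d=n-m$, with induced form $\omega_\Gamma$. The matrix $C^{\alpha\beta}=\{\theta^\alpha,\theta^\beta\}$ has an inverse $C_{\alpha\beta}$ on $\Gamma$, and after shrinking $\mathcal M$ everywhere. The level sets of $\theta$ are then symplectic, and the Dirac bracket is their Poisson bracket. The operators $V_\alpha=C_{\alpha\beta}H_{\theta^\beta}$ of [1] obey

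$$V_\alpha\theta^\beta=\delta^\beta_\alpha,\qquad \iota_{V_\alpha}\omega=C_{\alpha\beta}\,d\theta^\beta,\tag{2.1}$$

$$\{f,g\}=\{f,g\}_D+C^{\alpha\beta}\,V_\alpha f\,V_\beta g.\tag{2.2}$$

Let $\equiv$ denote equality of forms modulo the $d\theta^\alpha$. The field $\{f,\cdot\}_D$ is the unique vector field tangent to the level sets whose contraction with $\omega$ is $\equiv df$. Hence

$$X_\alpha=-V_\alpha+\{f_\alpha,\cdot\}_D\quad\Longleftrightarrow\quad X_\alpha\theta^\beta=-\delta_\alpha^\beta,\quad \iota_{X_\alpha}\omega\equiv df_\alpha.\tag{2.3}$$

A *retraction* is a smooth map $r$ from a neighbourhood of $\Gamma$ to $\Gamma$ which is the identity on $\Gamma$. Neighbourhoods will be shrunk without comment. The first two defining conditions of [1] say that $\bar x^i=x^i\circ r$ for a retraction $r$. The third says that $r$ is a Poisson map:

$$\{r^*f,r^*g\}=r^*\{f,g\}_\Gamma,\qquad f,g\in C^\infty(\Gamma).\tag{2.4}$$

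Thus *extended observables* are Poisson retractions.

To any retraction we attach the closed form

$$\sigma=\omega-r^*\omega_\Gamma,\tag{2.5}$$

whose pull-back to $\Gamma$ vanishes. The following is a form of the standard description of Poisson maps onto symplectic manifolds (cf. [8]).

**Lemma.** *The retraction $r$ is Poisson if and only if $\sigma$ has rank at most $2m$. In that case $\ker\sigma$ is spanned by the $H_{r^*f}$, and $\ker\sigma$ and $\ker dr$ are complementary and $\omega$-orthogonal.*

Indeed, $v\in\ker\sigma$ means $\iota_v\omega=r^*(\iota_{dr(v)}\omega_\Gamma)$. So $dr$ is injective on $\ker\sigma$, and $\dim\ker\sigma\le2d$. If equality holds, choose $v\in\ker\sigma$ with $dr(v)=H_f$. Then $v=H_{r^*f}$, so $dr(H_{r^*f})=H_f$, which is (2.4). Conversely, this relation puts the $2d$-dimensional space of all $H_{r^*f}$ into $\ker\sigma$. Orthogonality follows from $\omega(H_{r^*f},w)=df(dr(w))$.

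The pair $(r,\theta)$ identifies a neighbourhood of $\Gamma$ with a neighbourhood of $\Gamma\times0$ in $\Gamma\times\mathbb R^{2m}$. Let $\mu_\lambda$ multiply $\theta$ by $\lambda$ at fixed $r$, and let $Z=\theta^\alpha\partial/\partial\theta^\alpha$. The Poincaré homotopy formula gives

$$\sigma=d\beta,\qquad \beta=\int_0^1\mu_\lambda^*(\iota_Z\omega)\,\frac{d\lambda}{\lambda}.\tag{2.6}$$

## 3 Extended observables of exponential form

The solution proposed in [1], eqs. (9.5)–(9.7), is

$$\bar x^i=e^{\xi^\alpha X_\alpha}x^i\big|_{\xi=\theta},\qquad X_\alpha=-V_\alpha+\{f_\alpha,\cdot\}_D,\tag{3.1}$$

where the $f_\alpha$ have to satisfy

$$C^{\alpha\beta}\,V_\alpha\bar x^i\,V_\beta\bar x^j=0.\tag{3.2}$$

It was conjectured there that one is led to the apparently stronger system

$$[X_\alpha,X_\beta]=0,\qquad C^{\alpha\beta}\{f_\alpha,\bar x^i\}_D\{f_\beta,\bar x^j\}_D=0.\tag{3.3}$$

The series in [1] are formal in $\theta$. By Borel's lemma we may take the $f_\alpha$ to be smooth functions with the prescribed Taylor series along $\Gamma$. Then (3.1) defines a smooth retraction: $r(x)$ is the image of $x$ under the time one flow of $c^\alpha X_\alpha$, where $c=\theta(x)$. We call a solution *smooth* if (3.2) holds near $\Gamma$, and *formal* if it holds to all orders in $\theta$.

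### 3.1 Commuting vector fields

Let $r$ be given by (3.1). Along the flow just described $r$ is constant and $\theta=(1-\tau)c$, where $\tau$ is the time. Therefore $Z=-\theta^\alpha X_\alpha$, and (2.3) yields

$$\iota_Z\omega\equiv-d(\theta^\alpha f_\alpha).$$

Insert this in (2.6). We get $\beta\equiv dg$ with $g=-\int_0^1\theta^\alpha\mu_\lambda^*f_\alpha\,d\lambda$. Writing $\beta=dg+F_\alpha d\theta^\alpha$, we find

$$\omega=r^*\omega_\Gamma+dF_\alpha\wedge d\theta^\alpha.\tag{3.4}$$

Conversely, suppose that a retraction satisfies (3.4), and put $X'_\alpha=-\partial/\partial\theta^\alpha$ at fixed $r$. These fields commute, annihilate $\bar x^i$, and exponentiate to $r$. By (3.4) we have $\iota_{X'_\alpha}\omega\equiv dF_\alpha$. By (2.3), therefore, $X'_\alpha=-V_\alpha+\{F_\alpha,\cdot\}_D$.

Equation (3.4) shows that $r$ maps each level set symplectically to $\Gamma$, so (2.4) holds with the Dirac bracket on the left. By (2.2), condition (3.2) is then equivalent to (2.4). Finally, $X'_\alpha\bar x^i=0$ gives $V_\alpha\bar x^i=\{F_\alpha,\bar x^i\}_D$, which turns (3.2) into the second equation of (3.3). We have proved:

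**Theorem 1.** *A retraction has the form (3.1) if and only if (3.4) holds for some functions $F_\alpha$. Given a smooth or formal solution of (3.2), the replacement $f_\alpha\to F_\alpha$ leaves $\bar x^i$ unchanged and gives a solution of (3.3).*

### 3.2 Solving (3.2) when half of the constraints commute

Suppose that $\theta=(\chi^a,\phi_a)$, $a=1,\dots,m$, with $\{\chi^a,\chi^b\}=0$. Nothing is assumed about $\{\phi_a,\phi_b\}$. The construction below is related to the splitting method of [7].

Since $\det C^{\alpha\beta}=(\det\{\chi^a,\phi_b\})^2$, the commuting fields $H_{\chi^a}$ are transverse to $S=\{\phi=0\}$. Their flow times $t_a$, counted from $S$, identify a neighbourhood of $\Gamma$ with an open subset of $S\times\mathbb R^m$. The form $\omega-dt_a\wedge d\chi^a$ is closed and is annihilated by $\partial/\partial t_a=H_{\chi^a}$. It is therefore the pull-back of $\omega_S=\omega|_S$.

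Let $V_a$ be the operators (2.1) dual to the $\chi^a$. They are tangent to $S$, and $e^{-\xi^aV_a}|_{\xi=\chi}$ defines a retraction $r_S:S\to\Gamma$. Apply (2.6) on $S$, with $\chi$ in place of $\theta$. Here $Z=\chi^aV_a$, and by (2.1) the form $\iota_Z\omega_S$ is a combination of the $d\chi^a$. Hence

$$\omega_S=r_S^*\omega_\Gamma+dG_a\wedge d\chi^a$$

for some functions $G_a$ on $S$. Let $r$ be the projection to $S$ followed by $r_S$. Then

$$\sigma=d(t_a+G_a)\wedge d\chi^a.\tag{3.5}$$

This has the form required in (3.4), and its rank is at most $2m$. The Lemma and Theorem 1 give:

**Theorem 2.** *If $m$ of the $2m$ constraints Poisson commute, then (3.3) has a smooth solution around the whole of $\Gamma$. In particular this holds in every theory with two constraints.*

### 3.3 Solving (3.2) for one physical degree of freedom

Let $d=1$ and let $m$ be arbitrary. Choose a small rectangle in $\Gamma$ with canonical coordinates $q,p$, and extend them to functions on $\mathcal M$. After relabelling the constraints we may assume that $C^{12}\ne0$ on the rectangle. With $Q=r^*q$ and $P=r^*p$, eq. (3.2) is the single condition

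$$\Delta:=C^{\alpha\beta}\,V_\alpha Q\,V_\beta P=0.$$

Start with $f_1=-p$ and all other $f_\alpha=0$. On $\Gamma$ we then have

$$V_\alpha Q=\{f_\alpha,q\}_D=\delta^1_\alpha,\qquad V_\alpha P=\{f_\alpha,p\}_D=0,\tag{3.6}$$

so that $\Delta=O(\theta)$.

Assume inductively that (3.6) holds and that $\Delta=\Delta_k+O(\theta^{k+1})$, where $\Delta_k(q,p,\theta)$ is a homogeneous polynomial of degree $k\ge1$ in $\theta$. Add $\partial G/\partial\theta^\alpha$ to $f_\alpha$, with $G(q,p,\theta)$ a homogeneous polynomial of degree $k+1$ in $\theta$. To leading order, the field $c^\alpha X_\alpha$ changes along its trajectory by $(k+1)(1-\tau)^k\{G(q,p,c),\cdot\}_D$. Integration over $\tau$ gives

$$\delta Q=-\partial_pG+O(\theta^{k+2}),\qquad \delta P=\partial_qG+O(\theta^{k+2}).$$

Thus (3.6) is preserved, and

$$\delta\Delta=C^{1\beta}\frac{\partial}{\partial\theta^\beta}\,\partial_qG+O(\theta^{k+1}),$$

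where $C^{1\beta}$ is evaluated on $\Gamma$.

Since $C^{12}\neq0$, a linear change of the $\theta$'s depending smoothly on $(q,p)$ turns $C^{1\beta}\partial/\partial\theta^\beta$ into a coordinate derivative. One integration therefore gives a homogeneous polynomial $T$ with $C^{1\beta}\partial T/\partial\theta^\beta=-\Delta_k$. The choice $G=\int T\,dq$ removes $\Delta_k$. All steps take place on the same rectangle, so the induction produces a formal solution there.

### 3.4 Generic constraints

In the remaining cases there is a local obstruction. The following is proved in Appendix A.

**Proposition.** *Let $m\ge2$ and $d\ge2$. There is a nonzero polynomial $\mathcal P$, depending only on $m$ and $d$, in the derivatives of orders $1,\dots,6n$ of the $\theta^\alpha$ with respect to canonical coordinates, with the following property. If (3.2) has a formal solution near a point of $\Gamma$, then $\mathcal P$ vanishes at that point.*

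Consider polynomial constraints of degree at most $6n$ on $\mathbb R^{2n}$ which vanish at the origin. An open dense set of them has $\det C^{\alpha\beta}\ne0$ and $\mathcal P\ne0$ at the origin, and these admit no solution.

The same conclusion holds for generic smooth constraints. The conditions $\theta=0$, $\mathcal P=0$ define an algebraic set of codimension greater than $2m$ in jet space. By Thom's transversality theorem, $\mathcal P$ is then generically nonzero on a dense subset of $\Gamma$.

The case $d=0$ is trivial. Together with subsections 3.1–3.3 this answers the question of [1].

**Theorem 3.** *Equation (3.2), or equivalently the system (3.3), has a formal solution near every point of $\Gamma$ in every theory with $2m$ constraints and $d$ physical degrees of freedom if and only if $m=1$ or $d\le1$. If $m,d\geq 2$, then for generic constraints it has no solution on any open subset of $\Gamma$.*

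Near any point there are equivalent constraints which are canonical coordinates [3], and Theorem 2 applies to them. So the solvability of (3.2) depends on the constraint basis. It also follows that extended observables need not be generated by derivations of the given Dirac bracket, contrary to the assertion in subsection 3.2 of [1].

## 4 Extended observables of general form

We now allow all smooth Poisson retractions. These always exist locally, and the question is whether they exist around the whole of $\Gamma$.

### 4.1 Reduction to the normal bundle

Let $\mathcal N$ be the symplectic normal bundle of $\Gamma$. It is spanned by the $V_\alpha$, and $\omega(V_\alpha,V_\beta)=C_{\alpha\beta}$. So it is trivial as a real bundle, but it may be nontrivial as a symplectic one.

We call a symplectic vector bundle of rank $2m$ *admissible* if a neighbourhood of its zero section carries a closed two-form $\sigma$ such that

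1. $\sigma$ has rank $2m$,
2. $\sigma$ restricts to the given symplectic form at the origin of each fibre,
3. the pull-back of $\sigma$ to the zero section vanishes.

Admissibility is preserved by direct sums and by pull-backs under smooth maps. Conditions 1 and 2 define a transversely symplectic Haefliger structure, and the existence of such structures is well studied [9]. Those results do not provide condition 3.

**Theorem 4.** *Extended observables exist around $\Gamma$ if and only if $\mathcal N$ is admissible. Their existence therefore depends only on the manifold $\Gamma$ and on the homotopy class of $C^{\alpha\beta}|_\Gamma$ as a map into the invertible antisymmetric matrices.*

Let $r$ be a Poisson retraction and put $E=\ker dr|_\Gamma$. A fibrewise exponential map identifies $r$ with the projection of $E$. By the Lemma, the form (2.5) makes $E$ admissible.

To compare $E$ with $\mathcal N$, use the orthogonal decomposition $T\mathcal M|_\Gamma=\ker\sigma\oplus E$. The bundle $T\Gamma$ is the graph of a map $e:\ker\sigma\to E$, and condition 3 reads

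$$\omega(eu,ev)=0.\tag{4.1}$$

The map $e$ need not vanish, but (4.1) shows that the graph of $\tau e$ is symplectic for all $\tau\in[0,1]$. The orthogonal complements of these graphs form a homotopy of symplectic bundles from $E$ to $\mathcal N$. Hence $E\cong\mathcal N$.

Conversely, let $\sigma$ make $\mathcal N$ admissible, and let $\pi$ be the projection of $\mathcal N$. Put $\omega'=\pi^*\omega_\Gamma+\sigma$. Near the zero section $\ker\sigma$ is complementary to the fibres. So $\omega'$ is an orthogonal sum of nondegenerate forms, and is symplectic. It induces $\omega_\Gamma$ on the zero section, and $\pi$ is Poisson by the Lemma. By the homotopy just described, the zero section has symplectic normal bundle isomorphic to $\mathcal N$.

Weinstein's neighbourhood theorem [8] states that a neighbourhood of a symplectic submanifold is determined by the induced form and the symplectic normal bundle. It gives a symplectomorphism between neighbourhoods of $\Gamma$ in $\mathcal N$ and in $\mathcal M$ which is the identity on $\Gamma$. This carries $\pi$ to the required retraction.

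### 4.2 Existence

**Theorem 5.** *Suppose that $\mathcal N$ is the pull-back of a symplectic bundle over a finite complex of dimension at most $m$. Then extended observables exist around $\Gamma$. In particular they exist*

*(i) in every theory with at most four constraints;*

*(ii) whenever $\Gamma$ has the homotopy type of a complex of dimension at most $2\lfloor m/2\rfloor+1$.*

The first assertion is proved in Appendix B, using two theorems of Gromov.

For (i), the invertible antisymmetric matrices form a space homotopy equivalent to $O(2m)/U(m)$. This consists of two points for $m=1$ and of two copies of $S^2$ for $m=2$. Subsection 5.1 gives an explicit proof for $m=2$ that does not use Appendix B.

For (ii), the classifying space $BU(m)$ has cells only in even dimensions, finitely many in each. The classifying map of $\mathcal N$ can thus be deformed into a finite complex of dimension $2\lfloor m/2\rfloor\leq m$.

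### 4.3 Obstructions

Let $r$ be a Poisson retraction. The foliation $\ker\sigma$ is locally given by functions $z^1,\dots,z^{2m}$ in which $\sigma$ is canonical. Different choices of $z$ are related by canonical transformations.

We follow Bott's argument [10]. Glue the trivial connections in the frames $dz^\alpha$ by a partition of unity. The result is a symplectic connection on the normal bundle of the foliation, whose curvature lies in the ideal generated by the $dz^\alpha$. On $\Gamma$ this bundle is $E\cong\mathcal N$. By (4.1), the pull-backs of the $dz^\alpha$ to $\Gamma$ span at each point a space of dimension $\operatorname{rank}e\le m$. Every product of more than $m$ curvature forms therefore vanishes on $\Gamma$.

If $\{\bar x^i,\theta^\alpha\}=0$ on $\Gamma$, then $\ker\sigma=T\Gamma$ there. So $e=0$ and the connection is flat. Conversely, let $\mathcal N$ have a flat symplectic connection, and let $\sigma$ be the canonical form in parallel symplectic frames. This makes $\mathcal N$ admissible, with $e=0$. We obtain:

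**Theorem 6.** *(a) Extended observables which commute with the constraints on $\Gamma$ exist if and only if $\mathcal N$ has a flat symplectic connection.*

*(b) If any extended observables exist, all polynomials in the real Pontryagin classes of $\mathcal N$ vanish in cohomological degrees above $2m$.*

Part (b) is empty for globally defined constraints. However, the admissibility criterion, Theorem 5(ii) and Theorem 6 use only that $\Gamma$ is a closed symplectic submanifold. They apply equally when the constraints are given chart by chart.

Take for instance $\mathbb{CP}^d\subset\mathbb{CP}^{d+m}$. Here $p_1(\mathcal N)$ is $m$ times the square of the hyperplane class. Extended observables exist for $2d\le m$ by Theorem 5(ii), and do not exist for $d\ge m+2$ by Theorem 6(b). In this generality the dimension bound in Theorem 5 is therefore of the right order in $m$.

## 5 Examples

### 5.1 An explicit form for four constraints

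Every symplectic bundle of rank four over $S^2$ is the sum of a complex line bundle and a trivial plane. We show directly that it is admissible.

Let $h\in[-1,1]$ be the height and $\varphi$ the longitude. The line bundle has fibre coordinates $w_+$ for $h>-1$ and $w_-=e^{i\kappa\varphi}w_+$ for $h<1$, where $\kappa\in\mathbb Z$. Let $(u,v)$ be coordinates on the plane, with $|u|<1/4$, and put $T=h+u$. Choose a smooth function $b(T)$ equal to $0$ for $T\ge1/2$ and to $\kappa$ for $T\le-1/2$. Define

$$\sigma=d\Big(\tfrac12\operatorname{Im}(\bar w_+dw_+)+\tfrac12\,b(T)|w_+|^2d\varphi+v\,dT\Big).\tag{5.1}$$

This is a minimal coupling form in which the connection depends on $T$. It is smooth at the north pole, where $b=0$. It is also smooth at the south pole, where the first two terms combine to $\frac12\operatorname{Im}(\bar w_-dw_-)$.

Conditions 2 and 3 are immediate. For condition 1, choose a local branch of $\varphi$ and put $\zeta=e^{ib(T)\varphi}w_+$. Then

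$$\sigma=d\operatorname{Re}\zeta\wedge d\operatorname{Im}\zeta+d\big(v-\tfrac12\varphi\,b'(T)|w_+|^2\big)\wedge dT,$$

which has rank four. Pulling back by the map $\Gamma\to S^2$ defined by $C^{\alpha\beta}$ proves Theorem 5(i) for $m=2$.

### 5.2 A particle on a sphere carrying a tangent vector

Take $\mathbb R^{12}$ with canonical pairs of three-vectors $(\mathbf x,\mathbf p)$ and $(\mathbf q,\boldsymbol\pi)$. Impose the six quadratic constraints

$$\theta^1=\mathbf x^2-1,\qquad\theta^2=\mathbf x\cdot\mathbf p,\qquad\theta^3=\mathbf x\cdot\mathbf q,\qquad\boldsymbol\psi=\boldsymbol\pi+\mathbf x\times\mathbf q.\tag{5.2}$$

The constraint $\theta^1$ commutes with $\theta^3$ and $\boldsymbol\psi$. The other brackets are

$$\{\theta^1,\theta^2\}=2\mathbf x^2,\qquad\{\psi_i,\psi_j\}=-2\epsilon_{ijk}x_k,\qquad\{\psi_i,\theta^3\}=-x_i,$$

$$\{\theta^2,\theta^3\}=-\theta^3,\qquad\{\theta^2,\boldsymbol\psi\}=-\mathbf x\times\mathbf q.$$

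The Pfaffian is $\pm4(\mathbf x^2)^2$, so the constraints are second class. The surface $\Gamma$ is a vector bundle over the sphere $\Sigma\subset\Gamma$ given by $\mathbf p=\mathbf q=\boldsymbol\pi=0$.

Over $\Sigma$, the fields $a_iH_{\psi_i}$ with $\mathbf a\perp\mathbf x$ span a symplectic subbundle isomorphic to $T\Sigma$. Its orthogonal complement is framed by $H_{\theta^1},H_{\theta^2},H_{\theta^3}$ and $x_iH_{\psi_i}$, and $\omega$ is constant in this frame. Hence

$$\langle c_1(\mathcal N),\Sigma\rangle=\pm2.\tag{5.3}$$

This has four consequences.

1. *Extended observables exist around all of $\Gamma$.* Add a trivial plane to (5.1), pull back to $\Gamma$, and apply Theorem 4.

2. *None of them commute with the constraints on $\Gamma$.* A flat symplectic bundle over $S^2$ is trivial, so this follows from Theorem 6(a).

3. *No equivalent set of constraints splits into three first class constraints and three gauge conditions.* A splitting would give a Lagrangian subbundle of $\mathcal N$, and hence $2c_1(\mathcal N)=0$. Extended observables can thus exist where the splitting discussed in section 8 of [1] is globally impossible.

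4. *None of them are rotation covariant.* Suppose that $r$ commutes with rotations. Identify $\ker\sigma$ with $T\Gamma$ through $dr$, so that $e:T\Gamma\to E$ is equivariant. At a point of $\Sigma$ the stabilizer $SO(2)$ acts on $E$ as it does on the constraints: it rotates one plane and fixes a four-dimensional complement. These two subspaces are $\omega$-orthogonal, so the plane is symplectic. By equivariance $e(T\Sigma)$ is either zero or this plane, and (4.1) excludes the plane. The $dz^\alpha$ of subsection 4.3 then vanish on $\Sigma$, so $E|_\Sigma$ is flat. This contradicts (5.3).

## 6 Extended observables in gauge theories with commuting gauge conditions

Let $\phi_a$ be first class constraints, and let $\chi^a$ be gauge conditions with $\{\chi^a,\chi^b\}=0$. In section 7 of [1] it is expected that one can always find commuting operators of the form

$$X^a=-V^a+\{f^a,\cdot\}_D,\qquad X_a=-V_a+\phi_e\{f^e_a,\cdot\}_D,\tag{6.1}$$

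which generate gauge invariant extended observables. Here $V^a$ is dual to $\phi_a$, and we have absorbed a sign in the $f$'s.

Apply subsection 3.2. The $\chi\chi$ block of $C_{\alpha\beta}$ is linear in the brackets $\{\phi_a,\phi_b\}$, which vanish on $S$. By (2.1) we get $\iota_{V_a}\omega_S=0$, and so we may take $G_a=0$. Equation (3.5) becomes

$$\sigma=dt_a\wedge d\chi^a.$$

The $t_a$ vanish on $S$ and have independent differentials there. Hence $t_a=f^e_a\phi_e$ with an invertible matrix $f^e_a$. Theorem 1 now gives commuting operators (6.1), with $f^a=0$.

By the Lemma, $H_{\bar x^i}$ lies in $\ker\sigma$, so $\{\bar x^i,t_a\}=0$. Thus $\{\bar x^i,\phi_a\}$ is a combination of the $\phi_b$, which is the required gauge invariance. The expectation therefore holds around the whole of $\Gamma$, for arbitrary structure functions.

## 7 Summary of the results

For the exponential formula (3.1) with a fixed constraint basis we have found the following.

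- The vector fields may always be taken to commute.
- Smooth solutions exist around all of $\Gamma$ when half of the constraints commute. This covers all theories with two constraints and all gauge theories with commuting gauge conditions.
- Local formal solutions exist for one physical degree of freedom and any number of constraints.
- With at least four constraints and at least two physical degrees of freedom, there is generically no solution, even locally and formally.

Without the exponential form, extended observables exist exactly when the symplectic normal bundle is admissible. This is the case for all theories with at most four constraints and for all surfaces of homotopy dimension at most $2\lfloor m/2\rfloor+1$. Commutation with the constraints on $\Gamma$ can be achieved exactly when the normal bundle is flat. The system (5.2) shows that the existence of extended observables does not guarantee covariant ones.

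Two points remain open. We have not decided whether $\mathcal N$ is always admissible for six or more globally defined constraints outside the range of Theorem 5. We also make no claim about convergence of the series in subsection 3.3.

## A Proof of the Proposition in subsection 3.4

The proof is a count of Taylor coefficients. Put $\ell=2n$, and choose canonical coordinates $x$ centred at the given point of $\Gamma$. Replace all functions by their Taylor series in $\mathbb R[[x]]$, and let $\mathbb F$ be the field of fractions of this ring. Working over $\mathbb F$ avoids any assumption of constant rank.

Let $y^1,\dots,y^{2d}$ be the pull-backs by $r$ of canonical coordinates on $\Gamma$. By (2.4) they obey canonical commutation relations. The formal Darboux theorem completes them to canonical coordinates $(y,z)$. Thus $\Psi:x\mapsto(y,z)$ is a formal canonical transformation, and $\sigma$ is the standard constant form $\omega_0$ in the $2m$ variables $z$.

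The pair $(y,\theta)$ is also a coordinate system, so $z=\Phi(y,\theta)$ with $\det(\partial\Phi/\partial\theta)\neq0$. By (3.4), $\sigma$ vanishes on the level sets of $\theta$. Writing $\partial_i=\partial/\partial y^i$ at fixed $\theta$, this says

$$\omega_0(\partial_i\Phi,\partial_j\Phi)=0,\qquad i,j=1,\dots,2d.\tag{A.1}$$

**Two components of $\Phi$ are constrained.** We claim that, after relabelling the $y^i$, there are two components $\Phi^a,\Phi^b$ such that $\partial_3\Phi^a$ and $\partial_3\Phi^b$ are rational functions of the other first derivatives of $\Phi$. The index 3 is available because $d\ge2$. Consider the rank over $\mathbb F$ of the matrix with columns $\partial_i\Phi$.

- If the rank is at least two, let $\partial_1\Phi$ and $\partial_2\Phi$ be independent. Then $\omega_0(\partial_1\Phi,\partial_3\Phi)=\omega_0(\partial_2\Phi,\partial_3\Phi)=0$ are two independent linear equations for $\partial_3\Phi$. Solve them by Cramer's rule.
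- If the rank is one, let $\partial_1\Phi^c\ne0$. Then $\partial_3\Phi^a=\partial_1\Phi^a\,\partial_3\Phi^c/\partial_1\Phi^c$ for every $a\neq c$. There are $2m-1\ge3$ such components.
- If the rank is zero, then $\partial_3\Phi=0$.

Only finitely many different formulas occur, and in each case the denominator is nonzero in $\mathbb F$.

Differentiate these formulas and use induction on the number of $\partial_3$'s. Every derivative of $\Phi^a$ or $\Phi^b$ of order at most $k$ that contains $\partial_3$ becomes a rational function of the remaining derivatives of $\Phi$ of order at most $k$. The denominators are powers of the same nonzero element. With $B=\binom{\ell+k}{\ell}$, the number of remaining derivatives is at most

$$(2m-2)B+2\binom{\ell-1+k}{\ell-1}=\Big(2m-2+\frac{2\ell}{\ell+k}\Big)B.\tag{A.2}$$

**The canonical transformation.** The derivatives of $\Psi$ of orders $1,\dots,k$ satisfy the equation $\Psi^*\omega=\omega$ and its derivatives up to order $k-1$. They therefore form an $\mathbb F$-point of the real algebraic group $\mathcal G_k$ of $k$-jets of canonical transformations fixing the origin. Its Lie algebra consists of the polynomial Hamiltonians with terms of degrees $2,\dots,k+1$. Hence

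$$\dim\mathcal G_k<\binom{\ell+k+1}{\ell}=\Big(1+\frac{\ell}{k+1}\Big)B.\tag{A.3}$$

**The count.** The map $x\mapsto(y,\theta)$ is $\Psi$ followed by the inverse of $(y,\theta)\mapsto(y,\Phi)$. By the chain rule, the derivatives of $\theta$ with respect to $x$ of orders $1,\dots,k$ are universal rational functions of those of $\Psi$ and $\Phi$. The only denominators are powers of $\det(\partial\Phi/\partial\theta)$. There are $2m(B-1)$ such derivatives of $\theta$.

Take $k=3\ell=6n$. The sum of (A.2) and (A.3) is then less than

$$\Big(2m-2+\frac12+1+\frac13\Big)B=\Big(2m-\frac16\Big)B.$$

Since $B=\binom{4\ell}{\ell}>12m$, this is less than $2m(B-1)$.

In each of the finitely many cases, the derivatives of $\theta$ are thus the image of an $\mathbb F$-point under a rational map defined over $\mathbb R$, whose source has smaller dimension than its target. The image of such a map lies in the zero set of a nonzero real polynomial. Let $\mathcal P$ be the product of these polynomials over all cases. It depends only on $m$ and $d$. Evaluated on the derivatives of $\theta$ it is zero in $\mathbb F$, hence in $\mathbb R[[x]]$, and hence at the origin. This proves the Proposition.

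## B Proof of Theorem 5

We use two theorems of Gromov.

**(G1)** [11] On a manifold without compact components, every nondegenerate two-form is homotopic, through nondegenerate two-forms, to an exact symplectic form.

**(G2)** [12, section 3.4] Every continuous map from a finite simplicial complex of dimension at most $m$ to a contact manifold of dimension $2m+1$ can be uniformly approximated by maps which are smooth and tangent to the contact distribution on each simplex of some subdivision.

Let $\mathcal N=g^*\mathcal E$, where $g:\Gamma\to Y$ and $\mathcal E$ is a symplectic bundle over a finite complex $Y$ of dimension at most $m$. Up to homotopy we may take $Y$ to be simplicial.

First we thicken $Y$ to a $2m$-dimensional handlebody whose tangent bundle is $\mathcal E$ as a real bundle (cf. [13]). Attach one handle for each cell, in order of dimension. For a cell of dimension $j\le m$, general position moves the attaching sphere $S^{j-1}$ off the existing cores and embeds it in the $(2m-1)$-dimensional boundary. Its normal bundle there is stably trivial and has rank $2m-j>j-1$, so it is trivial. The map $\pi_{j-1}O(2m-j)\to\pi_{j-1}O(2m)$ is onto. The framing can therefore be chosen so that the tangent bundle extends over the handle as $\mathcal E$ does.

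Let $W$ be the interior of this handlebody. By (G1) it has a symplectic form $d\lambda$ such that $TW$ pulls back to $\mathcal E$, as a symplectic bundle, under the homotopy equivalence $Y\to W$.

Next apply (G2) to $W\times\mathbb R$ with the contact form $du-\lambda$, and project to $W$. We obtain a map $s:Y\to W$, homotopic to the previous one, which is smooth and satisfies $s^*d\lambda=0$ on each simplex of a subdivision.

Choose a smooth partition of unity $\rho_v$ on $\Gamma$, indexed by the vertices $v$ of this subdivision. We require the support of $\rho_v$ to lie in the preimage under $g$ of the open star of $v$. The map $g'=\sum_v\rho_v\,v$ is homotopic to $g$, and near each point of $\Gamma$ it is a smooth map into a single closed simplex. So $s'=s\circ g'$ is smooth, and

$$s'^*d\lambda=0,\qquad s'^*TW\cong\mathcal N.$$

An exponential map of $W$ identifies a neighbourhood of the zero section of $s'^*TW$ with a neighbourhood of the graph of $s'$ in $\Gamma\times W$. The pull-back of $d\lambda$ from the second factor satisfies conditions 1–3. Hence $\mathcal N$ is admissible, and Theorem 4 completes the proof.

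## References

[1] S. L. Lyakhovich and R. Marnelius, *Extended observables in theories with constraints*, hep-th/0105099.

[2] P. A. M. Dirac, *Lectures on Quantum Mechanics*, Yeshiva University, New York, 1964.

[3] T. Maskawa and H. Nakajima, Prog. Theor. Phys. **56** (1976) 1295.

[4] M. I. Krivoruchenko, A. Faessler, A. A. Raduta and C. Fuchs, *Underlying gauge symmetries of second-class constraints systems*, hep-th/0506178.

[5] A. V. Bratchikov, *New realizations of observables in dynamical systems with second class constraints*, hep-th/0312240.

[6] M. Bojowald and T. Strobl, *Poisson geometry in constrained systems*, hep-th/0112074.

[7] K. Harada and H. Mukaida, Z. Phys. **C48** (1990) 151; P. Mitra and R. Rajaraman, Ann. Phys. **203** (1990) 157.

[8] A. Weinstein, Adv. Math. **6** (1971) 329; J. Diff. Geom. **18** (1983) 523.

[9] A. Haefliger, Topology **9** (1970) 183; F. Laudenbach and G. Meigniez, *Haefliger structures and symplectic/contact structures*, arXiv:1502.06578.

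[10] R. Bott, *On a topological obstruction to integrability*, Proc. Symp. Pure Math. **16** (1970) 127.

[11] M. Gromov, Izv. Akad. Nauk SSSR Ser. Mat. **33** (1969) 707; see also Y. Eliashberg and N. Mishachev, *Introduction to the h-Principle*, AMS, 2002.

[12] M. Gromov, *Carnot–Carathéodory spaces seen from within*, in *Sub-Riemannian Geometry*, Progr. Math. **144**, Birkhäuser, 1996, p. 79.

[13] C. T. C. Wall, Topology **5** (1966) 73.
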